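# Stability of singular curves and surfaces in Mukai's models

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. For $g=7,8,9,10$, let $X\subset\mathbb P(V)$ be Mukai's homogeneous variety: the spinor tenfold, $\operatorname{Gr}(2,6)$, $\operatorname{LG}(3,6)$, or the adjoint variety of $G_2$. Its group is $G=\operatorname{Spin}_{10},\operatorname{SL}_6,\operatorname{Sp}_6,G_2$, and its dimension is $n=10,8,6,5$. We have $\dim V=g+n-1$ and $-K_X=\mathcal O(n-2)$. Mukai's models are $\operatorname{Gr}(g,V)/\!\!/G$ and $\operatorname{Gr}(g+1,V)/\!\!/G$.

A *curve section* is a one-dimensional scheme $X\cap\mathbb P(P)$ with $\dim P=g$. A *surface section* is a two-dimensional one with $\dim P=g+1$. A section is called stable, semistable or unstable if $[P]$ is. A curve is *locally planar* if its Zariski tangent spaces have dimension at most $2$.

### Previous results

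* Greer, Li and Tian [GLT, Thm. 2.9] proved that smooth surface sections are stable. Their discriminant argument also applies to smooth curves.
* By Farkas and Verra [FV, Prop. 3.5], as explained in [S2], a *general* irreducible nodal curve section with at most $g-1$ nodes is semistable.
* Swinarski [S1], [S2, Thm. 1.1] proved that nineteen particular sections are semistable, by evaluating invariants on a computer. They are four cuspidal curves, three graph curves, two ribbons, four tangent developables, two K3 carpets, and four reducible nonreduced schemes.

A direct Hilbert–Mumford enumeration in genus 7 produces more than ten million candidate states [GMMS]. We avoid that enumeration and obtain geometric criteria.

### New results

**Theorem A.** Let $C$ be a curve section of genus $g\in\{7,8,9,10\}$.

1. If $C$ is reduced with at worst nodes, cusps and tacnodes, then $C$ is **stable**. It may be reducible.
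2. If $C$ is locally planar and every irreducible component of $C_{\rm red}$ spans $\mathbb P(P)$, then $C$ is semistable. This includes **every integral locally planar curve section**, and every curve section that is a ribbon on a rational normal curve of degree $g-1$.

In genus 9 and 10 we decide semistability for all reduced locally planar curves. The *type* of a section is defined in §2.

**Theorem B.** Let $C$ be a reduced locally planar curve section.

1. If $g=10$, then $C$ is semistable.
2. If $g=9$, then $C$ is unstable if and only if it has type $(9,3,-1,-3,-9)$ for a one-parameter subgroup with weights $\pm5,\pm3,\pm1$ on $\mathbb C^6$. Such curves exist. Each contains a conic, possibly singular, through a point where the log canonical threshold of $C$ is at most $1/2$.

In particular, all curve sections with ADE singularities are semistable for $g=9,10$.

**Theorem C.** Let $S$ be an unstable surface section of genus $g\in\{7,8,9,10\}$.

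1. $S$ has a non-semi-log-canonical (non-slc) point that lies on a line or conic contained in $S$, or, if $g=10$, on a line or twisted cubic contained in $S$.
2. The stabilizer of $S$ in $\operatorname{SL}(P)$ acts reducibly on $P$.

The hypotheses for curves cannot simply be dropped.

**Theorem D.** In genus 8 there is an unstable reduced curve section whose only singularity is a simple singularity of type $D$. In genus 9 there is an unstable integral curve section with a point of embedding dimension $3$.

Theorem A(1) upgrades Swinarski's seven cuspidal and graph curves from semistable to stable. Theorem A(2) covers his ribbons. Theorem C(2) covers his tangent developables and carpets, for which $\operatorname{SL}_2$ acts irreducibly on $P=\operatorname{Sym}^g\mathbb C^2$, or $\operatorname{SL}_2\times\operatorname{SL}_2$ on $P=\operatorname{Sym}^{(g-1)/2}\mathbb C^2\otimes\mathbb C^2$. We do not treat his four reducible nonreduced examples, and we do not describe the entire semistable locus. No proof uses a computer.

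The method is to estimate Hilbert–Mumford weights by intersecting the section with Schubert varieties. The use of log canonical thresholds in GIT goes back to Hacking and Kim–Lee. For linear systems on projective space it is developed in [HZ] and [Pap].

## 2. Weights and Schubert varieties

Let $Y=X\cap\mathbb P(P)$ be a curve or surface section. Let $\pi:V\to V/P$ be the projection and put $c=\dim V/P=n-\dim Y$.

For a nontrivial one-parameter subgroup $\lambda$ of $G$, let $V_{\ge t}$ be the sum of its weight spaces of weight at least $t$. The *type* of $Y$ is $s=(s_1\ge\dots\ge s_c)$, where
$$s_k=\max\{t:\dim\pi(V_{\ge t})\ge k\}.$$
Put $\sigma=\sum s_k$. By the greedy algorithm, $\sigma$ is the largest total weight of a set of weight vectors mapping to a basis of $V/P$. The Hilbert–Mumford criterion therefore reads:

> $Y$ is semistable (respectively stable) if and only if $\sigma\ge0$ (respectively $\sigma>0$) for every nontrivial $\lambda$.

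The space $P^\perp$ has an *adapted basis* $h_1,\dots,h_c$, with $h_k$ vanishing on $V_{>s_k}$. Conversely, if it has a basis whose $k$-th member vanishes on $V_{>t_k}$, then $\sigma\le\sum t_k$.

Choose a maximal torus and a Borel subgroup $T\subset B$ for which $\lambda$ is dominant. **In inequalities, a weight $\chi$ stands for the number $\langle\chi,\lambda\rangle$.** We write $\alpha\succ0$ for a positive root; then $\alpha\ge0$.

An extremal weight $\chi$ of $V$, with weight vector $v_\chi$, determines a cell $B[v_\chi]$. Its closure is the Schubert variety $X_\chi\subset\mathbb P(V_{\ge\chi})$. Put
$$\Phi_\chi=\{\alpha:\langle\chi,\alpha^\vee\rangle>0\},\qquad N_\chi=\{\chi-\alpha:\alpha\in\Phi_\chi\}.$$
Then $\sum_{\Phi_\chi}\alpha=(n-2)\chi$. The affine tangent space of $X$ at $[v_\chi]$ has weights $\{\chi\}\cup N_\chi$. Let $N_\chi^-\subset N_\chi$ be the $n-\dim X_\chi$ weights with $\alpha\succ0$; these are normal to the cell. Let $\nu(\chi)$ be their sum.

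There is a unique Schubert variety in each of the dimensions $0,1,n-1,n$. Call their weights $\chi_0,\chi_1,\chi_{n-1},\chi_n$, and put $M=-\chi_n>0$. In each genus we also specify below a Schubert surface $X_{\chi_2}$. It satisfies
$$\chi_2-\theta=\chi_{n-1},\tag{1}$$
where $\theta$ is the highest root.

**Genus 7.** The simple roots are $\varepsilon_1+\varepsilon_2,\ \varepsilon_2-\varepsilon_1,\dots,\varepsilon_5-\varepsilon_4$, and $\theta=\varepsilon_4+\varepsilon_5$. The weights are $[I]=\frac12\sum_i\varepsilon_i-\sum_{i\in I}\varepsilon_i$ with $|I|$ even. Take $\chi_2=[13]$. The table gives the dimensions of the Schubert varieties and four times the coordinates of the weights in the simple roots.

| dim | weights |
|---|---|
| 0 | $[\emptyset]=(5,3,6,4,2)$ |
| 1 | $[12]=(1,3,6,4,2)$ |
| 2 | $[13]=(1,3,2,4,2)$ |
| 3 | $[14]=(1,3,2,0,2)$, $[23]=(1,-1,2,4,2)$ |
| 4 | $[15]=(1,3,2,0,-2)$, $[24]=(1,-1,2,0,2)$ |
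| 5 | $[25]=(1,-1,2,0,-2)$, $[34]=(1,-1,-2,0,2)$ |
| 6 | $[35]=(1,-1,-2,0,-2)$, $[1234]=(-3,-1,-2,0,2)$ |
| 7 | $[45]=(1,-1,-2,-4,-2)$, $[1235]=(-3,-1,-2,0,-2)$ |
| 8 | $[1245]=(-3,-1,-2,-4,-2)$ |
| 9 | $[1345]=(-3,-1,-6,-4,-2)$ |
| 10 | $[2345]=(-3,-5,-6,-4,-2)$ |

**Genus 8.** Write $\lambda=(l_1\ge\dots\ge l_6)$ with $\sum l_i=0$. The weights are $[ij]=l_i+l_j$ for $i<j$, and $\dim X_{[ij]}=i+j-3$. Take $\chi_2=[14]$; here $\theta=l_1-l_6$. Three times the $k$-th simple root coordinate of $[ij]$ is $3\,|\{i,j\}\cap\{1,\dots,k\}|-k$.

**Genus 9.** Write $\lambda=(x\ge y\ge z\ge0)$, so $\theta=2x$. The weights are $\pm x,\pm y,\pm z$ and the eight extremal weights below. Subscripts are dimensions of Schubert varieties.

| $\chi$ | $N^-_\chi$ |
|---|---|
| $\chi_0=x+y+z$ | $\chi_1,\ x,\ y,\ \chi_2,\ z,\ \chi_3'$ |
| $\chi_1=x+y-z$ | $x,\ y,\ \chi_3,\ -z,\ -\chi_2$ |
| $\chi_2=x-y+z$ | $z,\ \chi_3,\ -y,\ -\chi_1$ |
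| $\chi_3=x-y-z$ | $-z,\ -y,\ -\chi_0$ |
| $\chi_3'=-\chi_3$ | $-\chi_2,\ -x,\ -\chi_1$ |
| $\chi_4=-\chi_2$ | $-x,\ -\chi_0$ |
| $\chi_5=-\chi_1$ | $-\chi_0$ |
| $\chi_6=-\chi_0$ | none |

Each row is non-increasing, except that the pairs $(y,\chi_2)$, $(y,\chi_3)$ and $(z,\chi_3)$ may occur in either order.

**Genus 10.** Let $a$ and $b$ be the short and long simple roots, so $\theta=3a+2b$. Each row below is non-increasing.

| $\chi$ | $N^-_\chi$ |
|---|---|
| $\chi_0=3a+2b$ | $3a+b,\ 2a+b,\ a+b,\ b,\ 0$ |
| $\chi_1=3a+b$ | $2a+b,\ a,\ 0,\ -b$ |
| $\chi_2=b$ | $0,\ -a,\ -\chi_1$ |
| $\chi_3=-b$ | $-a-b,\ -\chi_0$ |
| $\chi_4=-\chi_1$ | $-\chi_0$ |
| $\chi_5=-\chi_0$ | none |

We also use two standard facts. First, $X$ is arithmetically Cohen–Macaulay, so the scheme $Y$ spans $\mathbb P(P)$. Second, the lines of $X$ through a point sweep out an irreducible cone of dimension $n-3$. For $g=10$ and the point $X_{\chi_0}$, this cone is $X_{\chi_2}$, a cone over a twisted cubic.

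## 3. Four estimates

**Lemma 1.** Let $Z\subset X$ be closed and irreducible, with linear span $\langle Z\rangle\subset V$. With the convention $\dim\emptyset=-1$,
$$\dim\pi\langle Z\rangle\ge\dim Z-\dim(Z\cap Y).$$
In particular, $s_{c-1}\ge\chi_{n-1}$ and $s_c\ge\chi_n$. If $\dim X_\chi=\ell$, then:

* if $X_\chi\cap Y$ is empty, $s_{\ell+1}\ge\chi$;
* if $X_\chi\cap Y$ is finite and $\ell\ge1$, $s_\ell\ge\chi$.

*Proof.* The scheme $Z\cap Y$ is cut out in $Z$ by $\dim\pi\langle Z\rangle$ linear forms. ∎

**Lemma 2.** Let $p\in Y\cap X_\chi$ satisfy $\dim T_pY\le\delta$, and put $\ell=\dim X_\chi$. List $N_\chi$ as $\tau_1\ge\dots\ge\tau_n$, with $N_\chi^-$ last. Then
$$s_k\ge\tau_{k+\delta}\qquad\text{whenever }k\ge1\text{ and }\ell<k+\delta\le n.$$
In particular, if $Y$ is a reduced curve with a component in $X_\chi$, then $(s_\ell,\dots,s_{n-1})$ dominates $N_\chi^-$ term by term.

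*Proof.* Put $t=\tau_{k+\delta}$, so $t\le\chi$. Let $\widehat T_qX\subset V$ be the affine tangent space at $q$. The inequality
$$\dim(\widehat T_qX\cap V_{\ge t})\ge k+\delta+1$$
holds at $q=[v_\chi]$. It holds on the cell by $B$-invariance, and on $X_\chi$ by semicontinuity. The kernel of $\pi$ on $\widehat T_pX$ has dimension at most $\delta+1$. Hence $\dim\pi(V_{\ge t})\ge k$.

For the last assertion, take a smooth point of $Y$ on the component and $\delta=1$. ∎

The next lemma uses inversion of adjunction in the following form, obtained by iterating [Ka] in its slc version [Pat, Lemma 2.10]. Suppose a regular sequence $f_1,\dots,f_m$ cuts out $Z$ in the smooth variety $X$. Let $\Delta$ be an effective $\mathbb Q$-divisor containing no component of $Z$. If $(Z,\Delta|_Z)$ is slc at $p$, then $(X,\Delta+\sum\operatorname{div}f_i)$ is log canonical at $p$.

**Lemma 3.** Let $X_\chi$ be minimal under inclusion among the Schubert varieties meeting $Y$, and let $p\in Y\cap X_\chi$.

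1. If $Y$ is a surface that is slc at $p$, then $\sigma\ge0$.
2. If $Y$ is a curve that is planar at $p$, with log canonical threshold at least $t\in[0,1]$ there, then $\sigma\ge t\chi-(1-t)M$.

*Proof.* Translating by $B$, assume $p=[v_\chi]$. Use the chart
$$\zeta\longmapsto\exp\Big(\sum_{\alpha\in\Phi_\chi}\zeta_\alpha e_{-\alpha}\Big)v_\chi,$$
and regard an adapted basis $h_1,\dots,h_c$ as polynomials in $\zeta$. Every monomial $\zeta^m$ of $h_k$ satisfies
$$\sum m_\alpha\alpha\ge\chi-s_k.\tag{2}$$
Write $u^+=\max(u,0)$.

*Along the cell.* The cell is the affine space with coordinates $\zeta_\alpha$, $\alpha\prec0$. By minimality, the projective scheme $Y\cap X_\chi$ lies in the cell, so it is finite. The restriction of $(h_1,\dots,h_c)$ to the cell thus has a finite nonempty fibre. It is therefore generically finite onto its image, and some maximal Jacobian minor is nonzero.

Hence there are distinct indices $k(\alpha)$, for $\alpha\prec0$, such that the restriction of $h_{k(\alpha)}$ involves $\zeta_\alpha$. By (2), $s_{k(\alpha)}-\chi\ge-\alpha$. Consequently
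$$\sum_k(s_k-\chi)^+\ge-\sum_{\alpha\prec0}\alpha.\tag{3}$$

*Normal to the cell.* Let $v$ be the monomial valuation with $v(\zeta_\alpha)=\alpha^+$. By (2), $v(h_k)\ge(\chi-s_k)^+$.

In case (2), all the $h_k$ except one, say $h_j$, cut out a smooth surface at $p$. In case (1), set $t=1$ and take any $j$. In both cases inversion of adjunction shows that
$$\Big(X,\ t\operatorname{div}h_j+\sum_{k\ne j}\operatorname{div}h_k\Big)$$
is log canonical at $p$. The log discrepancy of $v$ on $X$ is $\sum_{\alpha\succ0}\alpha$, and $(\chi-s_j)^+\le\chi+M$. Therefore
$$\sum_k(\chi-s_k)^+-(1-t)(\chi+M)\le\sum_{\alpha\succ0}\alpha.\tag{4}$$

Subtracting (3) from (4) gives
$$c\chi-\sigma-(1-t)(\chi+M)\le(n-2)\chi.$$
Now substitute $c=n-2$ or $c=n-1$. ∎

**Lemma 4.** Suppose that $c\ge4$, that $Y\cap X_{\chi_2}$ is finite, and that $\dim T_pY\le\dim Y+1$ for all $p\in Y\cap X_{\chi_1}$. Then
$$s_1+s_2+s_{c-1}+s_c\ge\chi_0+\chi_1+\chi_{n-1}+\chi_n=\begin{cases}[16]&g=8,\\0&g\ne8.\end{cases}$$

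*Proof.* If $Y$ misses the line $X_{\chi_1}$, this follows from Lemma 1.

Otherwise, Lemma 1 still gives $s_2\ge\chi_2$ and $s_c\ge\chi_n$. Every weight in $N_\chi$ is at least $\chi-\theta$. So Lemmas 1 and 2 give:

* $s_1\ge\chi_1$ and $s_{c-1}\ge\chi_0-\theta$, if $Y$ contains the point $X_{\chi_0}$;
* $s_1\ge\chi_0$ and $s_{c-1}\ge\chi_1-\theta$, if it does not.

In both cases (1) finishes the proof. ∎

## 4. Proofs of Theorems A(2) and C

### Theorem A(2)

Let $Z$ be a Schubert variety of dimension $n-3$. Its span involves only weights above its own in the root order. From §2, this span has codimension at least $4$ in $V$. Lemma 1 gives $\dim\pi\langle Z\rangle\ge n-4$, so
$$\dim(P\cap\langle Z\rangle)\le\dim V-n=g-1.$$
Thus $Z$ contains no component of $C$. Every smaller Schubert variety lies in such a $Z$. By Lemma 1,
$$s_\ell\ge\chi\qquad\text{whenever }1\le\ell=\dim X_\chi\le n-3.$$
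Lemma 4 applies, so it remains to bound $s_3+\dots+s_{c-2}$.

* For $g=10$ there are no such terms.
* For $g=9$ we have $s_3\ge\max(\chi_3,-\chi_3)\ge0$.
* For $g=8$ we have $s_3+s_5\ge[24]+[35]=-[16]$ and $3s_4\ge[16]+[25]+[34]=0$.
* For $g=7$ the table gives
$$4(s_3+\dots+s_7)\ge4[14]+([15]+3[24])+2([25]+[34])+(3[35]+[1234])+4[1235]=0.$$

Hence $\sigma\ge0$ in every case. ∎

### Theorem C(1)

Suppose that $\sigma<0$ and that the conclusion fails. For $g=7,8,9$, let $Q$ be $X_{[1234]}$, $X_{[34]}$, $X_{\chi_2}$ respectively. These are quadrics of dimensions $6,4,2$. For $g=10$, let $Q$ be the cubic cone $X_{\chi_2}$.

Suppose $S$ meets $Q$. Choose a minimal Schubert subvariety of $Q$ meeting $S$, and a point $p$ of the intersection. By Lemma 3, $S$ is not slc at $p$.

Every point of a positive-dimensional linear section of a quadric lies on a line or conic in that section. For the cubic cone, the same holds with a line or twisted cubic. Our assumption therefore forces $S\cap Q$ to be finite.

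If $S$ meets the line $X_{\chi_1}$, then $p$ is the unique intersection point. The cone of lines of $X$ through $p$ meets $S$ only at $p$, and its span lies in $\widehat T_pX$. Lemma 1 gives $\dim\pi(\widehat T_pX)\ge n-3$, that is, $\dim T_pS\le3$.

Thus, whether or not $S$ meets $Q$, Lemma 4 applies for $g\le9$, and $S$ has finite intersection with every Schubert subvariety of $Q$. We now use Lemma 1.

* For $g=7$, $s_3+\dots+s_6\ge[14]+[24]+[34]+[1234]=2(\varepsilon_5-\varepsilon_4)\ge0$.
* For $g=8$, $\sigma\ge[16]+[24]+[34]=l_4-l_5\ge0$.
* For $g=9$, Lemma 4 accounts for all four terms.
* For $g=10$, $\sigma\ge\chi_1+\chi_2-\chi_0=0$.

In each case $\sigma\ge0$, a contradiction. ∎

### Theorem C(2)

We show that the Chow point of $S\subset\mathbb P(P)$ is $\operatorname{SL}(P)$-unstable. This is the analogue of a result of Sano for complete intersections in projective space; see [HZ].

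Choose $\lambda$ with $\sigma<0$. The induced filtration of $P$ has weights $r_0,\dots,r_g$ with $\sum r_i=-\sigma$. Choose forms $\xi_i$ vanishing on $V_{>r_i}$ whose restrictions form a basis of $P^*$.

The Chow form $R$ of $X$ is a $G$-invariant polynomial in $n+1$ linear forms, of degree $D=\deg X$ in each. With an adapted basis $h_k$, the Chow form of $S$ is
$$R\Big(h_1,\dots,h_c,\ \sum_iu_{0i}\xi_i,\ \sum_iu_{1i}\xi_i,\ \sum_iu_{2i}\xi_i\Big).$$
Consider a monomial in this expression, of total degree $e_i$ in $u_{0i},u_{1i},u_{2i}$. Then $\sum e_i=3D$. Since $R$ has $\lambda$-weight zero, $D\sigma+\sum e_ir_i\ge0$. The numbers $r_i'=r_i+\sigma/(g+1)$ sum to zero and satisfy
$$\sum e_ir_i'\ge-D\sigma\Big(1-\frac3{g+1}\Big)>0.$$
So the Chow point is unstable. By Kempf's theorem [Ke], its stabilizer lies in a proper parabolic subgroup of $\operatorname{SL}(P)$. ∎

## 5. Proof of Theorem A(1)

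For a maximal chain $X_{\psi_0}\subset\dots\subset X_{\psi_n}$ of Schubert varieties, put
$$K_e=\psi_0+\dots+\psi_{e-1}+\nu(\psi_e),\qquad K=\min_{1\le e\le n}K_e.$$

**Lemma 5.** Let $C$ be a reduced curve section, and let $X_{\psi_d}$ be the first member of the chain that meets $C$. Then $\sigma\ge K-\psi_d$.

*Proof.* Put $\rho_k=\dim\pi\langle X_{\psi_k}\rangle$. Since $\rho_n=n-1$, there is a least $e\ge1$ with $\rho_e<e$. By Lemma 1, $X_{\psi_e}$ contains a component of $C$. Lemma 2 gives $s_e+\dots+s_{n-1}\ge\nu(\psi_e)$.

Since $\rho_{e-1}\le e-1$, Lemma 1 also gives $d\le e-1$. We have $s_k\ge\psi_{k-1}$ for $k\le d$, by Lemma 1. For $d<k<e$ we have $\rho_k\ge k$, so $s_k\ge\psi_k$. Summing gives $\sigma\ge K_e-\psi_d$. ∎

**Lemma 6.** For every $\lambda$, some chain has $K>M/3$. For $g=9,10$ it can be chosen so that also $K\ge\chi_2$.

*Proof.* For $g=10$, the numbers $K_1,\dots,K_5$ are
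$$6a+2b,\quad 2a+2b,\quad 2a+b,\quad 3a+b,\quad 3a+2b.$$
So $K=2a+b\ge\max(M/2,\chi_2)$.

For $g=9$, choose $\psi_3\in\{\chi_3,\chi_3'\}$ with $\psi_3\ge0$. Then $K_1,\dots,K_6$ are
$$2\chi_1,\quad x+\chi_2,\quad x+\psi_3,\quad x+\psi_3,\quad \chi_1+\psi_3,\quad \chi_0+\psi_3.$$
So $K=x+|\chi_3|\ge\max(x,y+z)\ge\max(M/2,\chi_2)$.

For $g=7,8$ the representation is minuscule, so $\psi_{e+1}=\psi_e-\alpha$ for a simple root $\alpha$. The reflection in $\alpha$ maps $N^-_{\psi_e}\setminus\{\psi_{e+1}\}$ bijectively onto $N^-_{\psi_{e+1}}$. It subtracts $\alpha$ from $\psi_e-\beta$ if $\beta\perp\alpha$, and fixes $\psi_e-\beta$ otherwise. Hence
$$K_e-K_{e+1}=(q-1)\alpha,\qquad q=\#\{\beta\in\Phi_{\psi_e}:\beta\succ0,\ \beta\perp\alpha\}.$$

*Genus 8.* Use chains ending in $[35],[36],[46],[56]$. Raising $j$ in $[ij]$ has $q=4-i$, and raising $i$ has $q=6-j$. So the minimum is attained at $[36]$:
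$$K=[12]+[13]+\psi_2+\psi_3+\psi_4+[35]+[46]+[56].$$
In the scaled coordinates of §2 we obtain the following values.

| $\psi_2,\psi_3,\psi_4$ | $K$ | multiplier |
|---|---|---|
| $[23],[24],[34]$ | $(-2,-1,3,4,2)$ | 2 |
| $[14],[24],[25]$ | $(1,2,0,1,2)$ | 2 |
| $[14],[15],[25]$ | $(4,2,0,-2,2)$ | 1 |

The weighted sum is $(2,4,6,8,10)$, whereas $2M=(2,4,6,8,4)$. So one of these chains has $K\ge2M/5$.

*Genus 7.* Use chains ending in $[35],[45],[1245],[1345],[2345]$. Each step between $[12]$ and $[45]$ replaces one index of $[ij]$ by a new index $k$. If $u,w$ are the two remaining indices, then $\beta=\varepsilon_u+\varepsilon_w$ shows that $q\ge1$. The last three steps have $q=0$. So the minimum is attained at $[45]$:
$$K=[\emptyset]+[12]+[13]+\psi_3+\psi_4+\psi_5+[35]+[1245]+[1345]+[2345].$$

| $\psi_3,\psi_4,\psi_5$ | $K$ | multiplier |
|---|---|---|
| $[23],[24],[34]$ | $(2,-2,0,4,4)$ | 6 |
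| $[14],[24],[34]$ | $(2,2,0,0,4)$ | 2 |
| $[14],[24],[25]$ | $(2,2,4,0,0)$ | 4 |
| $[14],[15],[25]$ | $(2,6,4,0,-4)$ | 5 |

The weighted sum is $(34,30,36,24,12)$, whereas $6M=(18,30,36,24,12)$. So one of these chains has $K\ge6M/17>M/3$. ∎

*Proof of Theorem A(1).* Take the chain of Lemma 6, and let $d$ be as in Lemma 5. Choose a minimal Schubert variety $X_\chi\subset X_{\psi_d}$ meeting $C$. Then $\chi\ge\psi_d$.

Nodes, cusps and tacnodes have log canonical thresholds $1$, $5/6$ and $3/4$. Lemma 3 with $t=3/4$ and Lemma 5 give
$$4\sigma\ge3\psi_d-M,\qquad 3\sigma\ge3K-3\psi_d.$$
Adding them gives $7\sigma\ge3K-M>0$. ∎

## 6. Proof of Theorem B

Write $p_0=X_{\chi_0}$ and $L=X_{\chi_1}$. If $C$ misses $L$, then $\psi_d\le\chi_2$, and Lemmas 5 and 6 give $\sigma\ge0$. So assume that $C$ meets $L$. All termwise bounds below come from Lemmas 1 and 2 and the tables in §2.

### Genus 10

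If $C\cap X_{\chi_2}$ is finite, Lemma 4 gives $\sigma\ge0$. If $L\subset C$, then $\sigma\ge\nu(\chi_1)=3a\ge0$.

Otherwise $X_{\chi_2}$ contains a component of $C$, so $s_4\ge-\chi_1$, and $L\cap C$ is a point. Then
$$s\ge(\chi_1,b,0,-\chi_1)\ \text{ if }p_0\in C,\qquad s\ge(\chi_0,0,-b,-\chi_1)\ \text{ if }p_0\notin C.$$
The two sums are $b$ and $0$. This proves (1).

### Genus 9

*Case 1: $p_0\in C$.* Planarity at $p_0$ gives
$$s\ge\big(\max(y,\chi_2),\ \min(y,\chi_2),\ z,\ \chi_3',\ -\chi_0\big).\tag{5}$$

* If $C\cap X_{\chi_2}$ is finite, Lemma 4 and $s_3\ge z$ give $\sigma\ge0$.
* If $L\subset C$, then $\sigma\ge\nu(\chi_1)=x+y-3z$, while (5) gives $\sigma\ge2z-x$. So $2\sigma\ge y-z\ge0$.
* Otherwise $s_1\ge\chi_1$ and $X_{\chi_2}$ contains a component. Then $\sigma\ge\chi_1+\nu(\chi_2)=x-2y$. Using $s_1\ge\chi_1$ in (5) gives $\sigma\ge\min(2y-x,z)$. One of these two bounds is nonnegative.

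*Case 2: $p_0\notin C$.* Now $s_1\ge\chi_0$. Planarity at the point $p=C\cap L$ gives $s_3\ge-z$ and $s_4\ge-\chi_2$.

If $X_{\chi_2}$ contains a component, then also $s_2+s_3\ge z+\chi_3$ and $s_5\ge-\chi_1$. These bounds give $\sigma\ge z\ge0$. So assume it contains none. Then
$$s\ge(\chi_0,\ \chi_2,\ -z,\ -\chi_2,\ -\chi_0).\tag{6}$$

Suppose $\sigma<0$. By (6), $s_3<0$ and $z>0$. The variety $X_{\chi_3'}$ contains no component, since otherwise $s_5\ge-\chi_1$ and $\sigma\ge z$. Hence $s_3\ge-\chi_3$, so $\chi_3>0>s_3$. By Lemma 1, $X_{\chi_3}$ contains a component. Thus $s_4\ge-y$, and $\sigma\ge\chi_2-z-y=x-2y$.

We have shown that $\sigma<0$ forces both (6) and
$$z>0,\qquad y+z<x<2y.\tag{7}$$

Now fix $P$, $T$ and $B$, and vary $\lambda$. The greedy algorithm depends only on the order of the weights. So $\sigma$ is linear on each cone into which the dominant chamber is cut by the walls
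$$x+z=2y,\qquad x=2y+z,\qquad x=y+2z,\qquad x=y+z.$$
If $\sigma$ is negative anywhere, it is therefore negative on one of the rays of this subdivision. They are
$$(1,0,0),\ (1,1,0),\ (1,1,1),\ (2,1,0),\ (2,1,1),\ (3,1,1),\ (3,2,1),\ (5,3,1).$$
Only $(5,3,1)$ satisfies (7). There (6) reads $s\ge(9,3,-1,-3,-9)$. The right side has sum $-1$, so equality holds. Conversely, this type has $\sigma=-1$ and is unstable.

For this type $\dim\pi\langle X_{\chi_3}\rangle=2$. So $C\cap X_{\chi_3}$ is a plane section of the quadric threefold $X_{\chi_3}$, and it passes through $p$. If $t$ is the log canonical threshold at $p$, Lemma 3 gives $-1\ge7t-9(1-t)$. Hence $t\le1/2$. ADE curve singularities have threshold greater than $1/2$.

### Existence in genus 9

Take $\lambda=(5,3,1)$ and $(t_k)=(9,3,-1,-3,-9)$. Let $h_k$ be a general form vanishing on $V_{>t_k}$, and let $C$ be their common zero scheme in $X$. Then $\sigma\le-1$. We check that $C$ is a reduced locally planar curve.

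Since $\lambda$ is regular, the unipotent radical of $B$ acts trivially on each $V_{\ge t}/V_{>t}$. So at any point of the cell of $\chi$ lying on $C$, the forms $h_k$ with $t_k\in N_\chi$ have independent differentials: their matrix on suitable tangent vectors is triangular with nonzero diagonal.

The form $h_5$ cuts out the Schubert divisor. This divisor is normal, hence smooth outside $X_{\chi_3}\cup X_{\chi_3'}$. Outside that union the other four linear systems have no base points, so $C$ is a smooth curve there by Bertini's theorem.

Near the cell of $\chi_3$, the forms $h_3,h_4,h_5$ cut out that cell transversally. The systems of $h_1,h_2$ have no base points on it, so $C$ is a smooth curve there too.

The forms $h_3$ and $h_2$ vanish nowhere on the cells of $\chi_3'$ and $\chi_2$ respectively. Finally, $h_1$ cuts out one point $p\ne p_0$ of $L$. Since $N_{\chi_1}$ contains $9,3,-1,-3$, the curve is planar at $p$. It is a generically reduced local complete intersection, hence reduced. ∎

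## 7. Proof of Theorem D

### Genus 8

Give $\mathbb C^6$ the weights $(7,6,5,4,3,0)$, and give the Plücker coordinate $p_{ij}$ the weight of $e_i\wedge e_j$. The average weight on $\Lambda^2\mathbb C^6$ is $25/3$.

Let $h_1,\dots,h_5$ be general combinations of the $p_{ij}$ of weight at most $13,11,10,9,7$ respectively. Put $h_6=p_{36}$ and $h_7=p_{56}$, of weights $5$ and $3$. Let $C$ be their common zero scheme in $X$. After normalizing the weights to have sum zero,
$$\sigma\le58-7\cdot\tfrac{25}3=-\tfrac13.$$

Let $F=\operatorname{Gr}(2,5)$ be the locus where all $p_{i6}$ vanish. The scheme $\{p_{36}=p_{56}=0\}$ is smooth of codimension $2$ outside $F\cap\{p_{35}=0\}$. It coincides with $F$ where $p_{35}\ne0$.

* Outside $F$, the systems of $h_1,\dots,h_5$ have no base points.
* On $F\cap\{p_{35}\ne0\}$, the form $h_5$ is a multiple of $p_{45}$ and cuts out the smooth cell of $[35]$. The systems of $h_1,\dots,h_4$ have no base points on this cell.
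* On $F\cap\{p_{35}=0\}$, the forms $h_5,h_4,h_3,h_2,h_1$ successively cut out $X_{[25]}\cup X_{[34]}$, then $X_{[15]}\cup X_{[24]}$, then $X_{[14]}\cup X_{[23]}$, then $X_{[13]}$, and finally one point $p$.

By Bertini's theorem, $C$ is a curve that is smooth away from $p$.

A substitution $e_3\mapsto e_3+\kappa e_2$ preserves $h_6$, $h_7$ and the top-weight terms of the other forms. So we may assume $p=[e_1\wedge e_3]$. Use the chart
$$\begin{pmatrix}1&u_2&0&u_4&u_5&u_6\\0&w_2&1&w_4&w_5&w_6\end{pmatrix}.$$
The equations $h_1,\dots,h_6$ eliminate $w_2,u_2,w_5,u_4,w_6,u_6$. They leave a smooth surface germ with coordinates $w_4,u_5$. On this germ,
$$u_6=0,\qquad w_6=(\text{unit})\cdot(u_4w_5-u_5w_4),$$
and the linear parts of $u_4$ and $w_5$ are multiples of $u_5$.

The last equation $h_7=u_5w_6$ therefore has leading term a nonzero multiple of $u_5^2(w_4+\kappa'u_5)$, for some constant $\kappa'$. An isolated plane curve singularity with this leading term has type $D_k$ for some $k\ge5$.

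### Genus 9

Take $\lambda=(1,1,1)$ and general forms $h_k$ vanishing on $V_{>t_k}$, where $(t_k)=(1,1,1,-1,-3)$. Then $\sigma\le-1$.

Near $p_0$, the variety $X$ is parametrized by $A\mapsto[1:A:\operatorname{adj}A:\det A]$, with $A$ a symmetric $3\times3$ matrix. The form $h_5$ is a multiple of $\det A$ and cuts out the integral Schubert divisor.

On this divisor, the system of $h_4$ is spanned by the entries of $\operatorname{adj}A$. Its base locus $X_{\chi_3'}$ has codimension $2$, and its image is a Veronese surface. By Bertini's irreducibility theorem, $\{h_4=h_5=0\}$ is an integral fourfold.

The lines through $p_0$ sweep out only a threefold, so projection from $p_0$ is generically finite on this fourfold. The forms $h_1,h_2,h_3$ define general hyperplanes through $p_0$. By Bertini's theorem again, they cut out an irreducible, generically reduced curve. It is a local complete intersection, hence integral.

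The forms $h_4$ and $h_5$ vanish to order at least $2$ at $p_0$. So the embedding dimension there is $3$. ∎
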